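\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb,amsfonts,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}

\newcommand{\abs}[1]{{\left| {#1} \right|}}
\newcommand{\p}[1]{{\left( {#1} \right)}}
\newcommand{\Oh}[1]{{O \p{#1}}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Tur\'an's problem 10, one point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the estimate
  \begin{gather*}
    \inf_{\abs{z_k} \geq 1} \max_{\nu=1,\ldots,n^2}
    \abs{\sum_{k=1}^n z_k^\nu}
    = \sqrt n+\Oh{n^{0.2625} \sqrt{\log n}},
  \end{gather*}
  which Andersson obtained with $n^\epsilon$ in place of $\sqrt{\log n}$.
  We start from Montgomery's construction for a prime $p>n$ and discard
  the surplus points greedily. One application of convexity replaces the
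  moment calculations of the original proof. Everything is proved in full,
  apart from the Baker--Harman--Pintz theorem on gaps between primes.
\end{abstract}

\section{Introduction}

The tenth problem in Tur\'an's book \cite[p.~190]{Turan} concerns the size of
\begin{gather*}
  T(n)=\inf_{\abs{z_k} \geq 1} \max_{\nu=1,\ldots,n^2}
  \abs{\sum_{k=1}^n z_k^\nu}.
\end{gather*}
A random choice of the $z_k$ gives $T(n) \ll \sqrt{n \log n}$, as was shown by
Erd\H os and R\'enyi \cite{ErdosRenyi}. Andersson \cite{Andersson96} proved
that $T(n) \geq \sqrt n$ for all $n$, and used a construction of Montgomery to
get $T(n) \leq \sqrt{n+1}$ when $n+1$ is prime. The main theorem of his later
paper \cite{Andersson06} covers every $n$:
\begin{gather} \label{old}
  T(n)=\sqrt n+\Oh{n^{0.2625+\epsilon}}. \qquad \qquad (\epsilon>0)
\end{gather}

His plan is to take Montgomery's $p-1$ points for a prime $p$ slightly larger
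than $n$, and to remove $p-1-n$ of them. The difficulty is to decide which
ones. In \cite[Lemmas 7--9]{Andersson06} a set with small power sums is found
by averaging a high moment over all subsets of the right size. This takes an
expansion over set partitions, an inductive estimate for sums over distinct
indices, and a count of the subsets containing each term. The same argument is
used again in \cite{Andersson07}.

We keep the plan but never estimate the power sums of the removed set. Instead
we remove one point at a time and follow the sums that remain. On average, a
term of a sum points in the same direction as the sum itself, and this alone
guarantees that some point can be removed cheaply. The outcome is an explicit
inequality, whose proof below is elementary and quotes nothing.

\begin{thm} \label{explicit}
  Let $n \geq 1$ be an integer and let $p>n$ be a prime. Then
  \begin{gather*}
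    \sqrt n \leq T(n) \leq \sqrt p+\sqrt{2(p-1-n) \log (2n^2)}.
  \end{gather*}
\end{thm}

\noindent For $p=n+1$ this is exactly the result of \cite{Andersson96}. For a
general $n$ we insert the bound for prime gaps that is also the source of the
exponent in \eqref{old}, and obtain \eqref{old} in a slightly stronger form.

\begin{thm} \label{main}
  For $n \geq 2$ we have
  \begin{gather*}
    T(n)=\sqrt n+\Oh{n^{0.2625} \sqrt{\log n}}.
  \end{gather*}
\end{thm}

\noindent Sections \ref{lower} and \ref{arith} contain known arguments, written
out so that the proof is complete. The simplification is in
Section~\ref{general}.

\section{The lower bound}

The next lemma is from \cite{Andersson96}, where it is deduced from a one-sided
inequality of Cassels \cite{Cassels}. We merge the two steps, writing the
Newton--Girard identities used by Cassels as a generating function.

\begin{lem} \label{low} {\rm (Andersson)}
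  If $\abs{z_k} \geq 1$ for $k=1,\ldots,n$, then
  $\abs{\sum_{k=1}^n z_k^\nu} \geq \sqrt n$ for some $\nu \in \{1,\ldots,n^2\}$.
\end{lem}

\begin{proof}
  Expanding the logarithm of each factor, we have for small $x$
  \begin{gather*}
    \prod_{j \neq k} \p{1-z_j \overline{z_k} x}
    =\exp \p{\sum_{\nu=1}^\infty \frac{c_\nu x^\nu}{\nu}},
    \qquad
    c_\nu=\sum_{k=1}^n \abs{z_k}^{2\nu}-\abs{\sum_{k=1}^n z_k^\nu}^2.
  \end{gather*}
  If the lemma failed, then $c_1,\ldots,c_{n^2}$ would all be positive, and so
  would the coefficient of $x^{n^2}$ on the right. But the left side is a
  polynomial of degree $n^2-n$.
\end{proof}

\section{The arithmetical construction} \label{arith}

The following points are due to Montgomery (see \cite[p.~83]{Turan} or
\cite[p.~101]{Montgomery}). Their power sums are Gauss sums, and we repeat the
classical computation of the modulus. As usual $e(x)=e^{2\pi i x}$.

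\begin{lem} \label{gauss} {\rm (Montgomery)}
  Let $g$ be a primitive root modulo the prime $p$, and put
  $w_k=e\p{k/(p-1)+g^k/p}$. Then
  \begin{gather*}
    \abs{\sum_{k=1}^{p-1} w_k^\nu} \leq \sqrt p.
    \qquad \qquad (1 \leq \nu<p(p-1))
  \end{gather*}
\end{lem}

\begin{proof}
  If $p \mid \nu$, then $(p-1) \nmid \nu$ and the sum is
  $\sum_k e(\nu k/(p-1))=0$. Let $p \nmid \nu$. Since $w_k$ has period $p-1$
  in $k$,
  \begin{gather*}
    \abs{\sum_{k=1}^{p-1} w_k^\nu}^2
    =\sum_{h=0}^{p-2} \sum_{k=1}^{p-1} \p{w_{k+h} \overline{w_k}}^\nu
    =\sum_{h=0}^{p-2} e\p{\frac{\nu h}{p-1}}
     \sum_{k=1}^{p-1} e\p{\frac{\nu (g^h-1) g^k}{p}}.
  \end{gather*}
  The inner sum is $p-1$ for $h=0$. For the other $h$ it is $-1$, as
  $\nu(g^h-1)g^k$ runs through the nonzero residues modulo $p$. The total is
  therefore $p-\sum_{h=0}^{p-2} e(\nu h/(p-1))$, which is $p$ or $1$.
\end{proof}

\section{From a prime to a general integer $n$} \label{general}

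\subsection{Removing points}

We measure a sum $s$ by $\cosh(t\abs{s})$. Greedy choice against a sum of
hyperbolic cosines goes back to Spencer's balancing games \cite{Spencer}, and
the hyperbolic cosine of a norm is the tool in Pinelis's inequalities for
vector-valued martingales \cite{Pinelis}. Lemma~\ref{step} is a one-step
estimate of the same kind, for the removal of a term from a sum.

\begin{lem} \label{step}
  Let $u_1,\ldots,u_m$ be unimodular complex numbers with sum $s$, and let
  $t>0$. Then
  \begin{gather*}
    \frac 1 m \sum_{j=1}^m \cosh \p{t \abs{s-u_j}}
    \leq \cosh (t) \cosh \p{t \abs{s}}.
  \end{gather*}
\end{lem}

\begin{proof}
  Put $r=\abs{s}$. The numbers
  $y_j=\abs{s-u_j}^2=r^2+1-2\Re(\overline s u_j)$ lie in the interval
  $I=[(r-1)^2,(r+1)^2]$. Their mean is $r^2+1-2r^2/m$, which does not exceed
  the midpoint $r^2+1$ of $I$.

  The function $f(y)=\cosh(t \sqrt y)$ is a power series in $y$ with positive
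  coefficients, so it is increasing and convex for $y \geq 0$. Let $L$ be the
  affine function that agrees with $f$ at the ends of $I$ (a constant if
  $r=0$). Then $L$ is nondecreasing and $f \leq L$ on $I$. Hence the mean of
  the $f(y_j)$ is at most
  \[
    L(r^2+1)=\frac{\cosh(tr-t)+\cosh(tr+t)}{2}=\cosh(t) \cosh(tr). \qedhere
  \]
\end{proof}

\begin{lem} \label{remove}
  Let $n,M \geq 1$ and $d \geq 0$ be integers, and let $w_1,\ldots,w_{n+d}$ be
  unimodular complex numbers with $\abs{\sum_{k=1}^{n+d} w_k^\nu} \leq B$ for
  $\nu=1,\ldots,M$. Then some set $K$ of $n$ indices satisfies
  \begin{gather*}
    \abs{\sum_{k \in K} w_k^\nu} \leq B+\sqrt{2d \log (2M)}.
    \qquad \qquad (\nu=1,\ldots,M)
  \end{gather*}
\end{lem}

\begin{proof}
  We may assume that $d \geq 1$. Fix $t>0$, and for a set $J$ of indices write
  \begin{gather*}
    s_\nu(J)=\sum_{k \in J} w_k^\nu, \qquad \qquad
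    \Phi(J)=\sum_{\nu=1}^M \cosh \p{t \abs{s_\nu(J)}}.
  \end{gather*}
  For nonempty $J$, apply Lemma \ref{step} to the numbers $w_j^\nu$, $j \in J$,
  and sum over $\nu$. This shows that the mean of $\Phi(J \setminus \{j\})$
  over $j \in J$ is at most $\cosh(t) \Phi(J)$. So we can always remove an
  index at the cost of a factor at most $\cosh t \leq e^{t^2/2}$ in $\Phi$.

  For the full set $\Phi \leq M e^{tB}$. After $d$ removals we are left with a
  set $K$ of $n$ indices such that
  \begin{gather*}
    \tfrac 1 2 e^{t \abs{s_\nu(K)}} \leq \Phi(K) \leq M e^{tB+dt^2/2}.
    \qquad \qquad (\nu=1,\ldots,M)
  \end{gather*}
  Thus $\abs{s_\nu(K)} \leq B+dt/2+\log(2M)/t$, and the choice
  $t=\sqrt{2 \log(2M)/d}$ gives the lemma.
\end{proof}

\begin{rem}
  The moments in \cite{Andersson06} could also be replaced by Hoeffding's tail
  bound together with his comparison theorem for sampling without replacement
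  \cite{Hoeffding}. One would apply these to the real and imaginary parts of
  each removed sum, bound their means, and take a union bound. That gives an
  error of the same order, but leaves the main work to the quoted theorems.
  The proof above needs neither of them, and it handles the complex sums
  directly.
\end{rem}

\subsection{Proof of Theorem \ref{explicit}}

The lower bound is Lemma \ref{low}. For the upper bound, note that
$n^2<p(p-1)$, and apply Lemma \ref{remove} to the points of Lemma \ref{gauss}
with $d=p-1-n$, $M=n^2$ and $B=\sqrt p$. \qed

\subsection{Proof of Theorem \ref{main}}

Baker, Harman and Pintz \cite[Theorem 1]{BHP} proved that the interval
$[x-x^{0.525},x]$ contains a prime for all sufficiently large $x$. Taking
$x=n+2n^{0.525}$, we find for large $n$ a prime $p$ with
$n<p \leq n+2n^{0.525}$. Then $\sqrt p \leq \sqrt n+n^{0.025}$, and
Theorem~\ref{explicit} gives
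\[
  0 \leq T(n)-\sqrt n \leq n^{0.025}+2 n^{0.2625} \sqrt{\log (2n^2)},
\]
as required. \qed

\section{Further remarks and a problem}

Let $p$ be the least prime exceeding $n \geq 2$. Since
$\sqrt p-\sqrt n \leq \sqrt{p-n}$, Theorem~\ref{explicit} shows that
\begin{gather*}
  0 \leq T(n)-\sqrt n \ll \sqrt{(p-n) \log n},
\end{gather*}
so any bound for prime gaps can be substituted at once. The gap exponent $0.52$
in the preprint of Li \cite{Li} would turn $0.2625$ into $0.26$. Cram\'er's
conjecture $p-n \ll (\log n)^2$ would give the error term
$\Oh{(\log n)^{3/2}}$, where \cite[Section~5]{Andersson06} has
$\Oh{(\log n)^2}$.

Like the original proof, ours needs a prime close to $n$, and we do not know
how to do without one.

\begin{prob}
  Prove that $T(n) \sim \sqrt n$ without using primes in short intervals.
\end{prob}

\end{document}
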